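\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Flags}{Flags}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\A}{\mathbb{A}}
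\newcommand{\X}{\mathfrak{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title{Universality for semisimple Hessenberg varieties and their families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, DeDieu, Galetto and Harada proved that certain one-parameter families of regular Hessenberg varieties are flat and have reduced fibres. We show that, once eigenvalues may repeat, both properties fail in a universal way, even for indecomposable Hessenberg functions and semisimple operators with fixed multiplicities. Up to a smooth morphism, every singularity defined over $\Qbar$ is the support of a nilpotent function on a semisimple Hessenberg scheme. For a given singularity this happens over almost every sheet of $\mathfrak{gl}_n$. We also determine exactly which conditions on the cross-ratios of some of the eigenvalues occur as jump loci of the Hilbert polynomial: they are those defined over $\Qbar$. Both results have counterparts for the reduced Hessenberg varieties.
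\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the scheme structure of Hessenberg varieties and the way it varies with the operator. We work in Lie type A and over the complex numbers.

A matrix $X$ and a Hessenberg function $h$ determine a subscheme $\cZ(X,h)$ of the flag variety. Its reduction is the Hessenberg variety $\Hess(X,h)$ of \cite{DMPS}. For indecomposable $h$, Abe, DeDieu, Galetto and Harada \cite[Theorem 4.1]{ADGH} showed that regular semisimple Hessenberg varieties degenerate to the regular nilpotent one in a flat family with reduced fibres. Flatness over all regular matrices is proved in \cite{BC}, and Abe, Fujita and Zeng \cite{AFZ} treated regular elements in every Lie type.

The regular matrices form one sheet of $\mathfrak{gl}_n$, and later work has looked for the same behaviour on the other sheets. Insko and Precup \cite[\S 5]{IP} conjectured that $\cZ(S,h)$ is reduced for every semisimple $S$. Goldin and Precup \cite{GP} constructed flat degenerations over the minimal sheet and conjectured that their families are flat over every sheet \cite[Conjecture 3.15]{GP}. This would make the Hilbert polynomial constant on each sheet. Harada, Precup and Robichaux \cite{HPR} proved that the dimension is constant. Among the semisimple elements of a sheet the Betti numbers are constant too, by Tymoczko's affine paving \cite{Ty}.

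We prove the following. All Hessenberg functions in these statements are indecomposable, and the terminology is explained in Section~\ref{sec:background}.
\begin{enumerate}
\item Up to a smooth morphism, every singularity defined over $\Qbar$ is cut out by the annihilator of a nilpotent function on a semisimple Hessenberg scheme. It is also cut out by the ideal of denominators of a piecewise regular function on a semisimple Hessenberg variety (Theorem~\ref{thm:fibres}).
\item An irreducible algebraic condition on the cross-ratios of $r$ of the eigenvalues is a component of the closure of a level set of the Hilbert polynomial, for some multiplicities and some $h$, if and only if it is defined over $\Qbar$. This holds both for the schemes and for the varieties (Theorem~\ref{thm:families}).
\end{enumerate}
Two consequences can be compared directly with the regular case.
\begin{enumerate}
\item[(3)] Every irreducible variety over $\Qbar$ is dominated by an embedded component of a semisimple Hessenberg scheme, although the irreducible components are always rational (Corollary~\ref{cor:embedded}).
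\item[(4)] Move one eigenvalue, without collisions, and give the resulting one-parameter family its reduced structure. The family is flat, but it can have a nonreduced fibre at any prescribed algebraic value of a cross-ratio (Corollary~\ref{cor:curve}).
\end{enumerate}

We add three comments. First, (1) and (2) imply that neither of the two conjectures holds. They also show that flatness cannot be restored by excluding finitely many cross-ratios or by passing to the reduced fibres. Second, (1) is an instance of what Vakil \cite{Vakil} calls Murphy's law, and like his results it rests on Mn\"ev's theorem \cite{Mnev,Lafforgue,LV}. For (2) we use von Staudt's constructions directly. The link with Hessenberg varieties passes through a quiver Grassmannian; the universality of such spaces is known from \cite{Reineke}, although we do not use that result. Third, (1) concerns subschemes detected by functions, and does not say that the local rings of $\cZ(S,h)$ are themselves arbitrary. In (2) the matrices have further eigenvalues, which are unconstrained, and we do not treat conditions that fail to be invariant under M\"obius transformations.

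\section{Background on Hessenberg schemes}\label{sec:background}

Write $[n]=\{1,\dots,n\}$. A \textbf{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(j)\geq j$. It is \textbf{indecomposable} if $h(j)>j$ for $j<n$. Let $H(h)$ be the space of matrices whose $(i,j)$ entry vanishes for $i>h(j)$, and let $B\subset\GL_n$ be the upper triangular subgroup.

\begin{definition}
The \textbf{Hessenberg scheme} $\cZ(X,h)\subseteq\Flags(\CC^n)=\GL_n/B$ is the zero scheme of the section $gB\mapsto[g,g^{-1}Xg]$ of $\GL_n\times_B(\mathfrak{gl}_n/H(h))$. The \textbf{Hessenberg variety} is $\Hess(X,h)=\cZ(X,h)_{\red}$.
\end{definition}

Hilbert polynomials are taken with respect to any fixed Pl\"ucker embedding.

A \textbf{colouring} is a surjection $\kappa\colon[n]\to C$ onto a set of colours. Let $\cT\subset\A^C$ be the space of tuples $t=(t_c)$ with distinct entries, and put
\[
S_t=\diag(t_{\kappa(1)},\dots,t_{\kappa(n)}).
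\]
The conjugates of the $S_t$ are exactly the semisimple elements of one sheet of $\mathfrak{gl}_n$, and sheets correspond in this way to partitions of $n$; see \cite[\S 2]{HPR}. The condition $g^{-1}S_tg\in H(h)$ defines a closed subscheme
\[
\X=\X_{\kappa,h}\subseteq\Flags(\CC^n)\times\cT
\]
with fibre $\cZ(S_t,h)$ over $t$. It is defined over $\QQ$.

A function $f$ on the closed points of a reduced scheme $\Omega$ of finite type over $\CC$ is \textbf{piecewise regular} if it is regular on each member of a finite cover by reduced closed subschemes $\Omega_i$. Equivalently, it is regular on each irreducible component. Its \textbf{ideal of denominators} consists of the local sections $g$ of $\cO_\Omega$ such that $gf$ is regular. This is the annihilator of the class of $f$ in $(\bigoplus_i\cO_{\Omega_i})/\cO_\Omega$. Annihilators commute with flat pullback, so ideals of denominators commute with smooth pullback.

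\section{The local equations of semisimple Hessenberg schemes}\label{sec:local}

In this section we write the equations of $\X$ on one affine chart as sums over paths. We then choose $\kappa$ and $h$ so that these equations take a simple bilinear form.

Let $\A_h$ be the affine space with coordinates $x_{ij}$ for $j<i\leq h(j)$. Over $\cT\times\A_h$ let $X$ be the lower triangular matrix with diagonal $S_t$, entries $x_{ij}$ in these positions, and zeros elsewhere. For $I,J\subseteq[n]$, write $X_{JI}$ for the submatrix with rows $J$ and columns $I$, and put $R_I(z)=(z-X_{II})^{-1}$. For $j<i$ of the same colour $c$, define
\begin{equation}\label{eq:paths}
F_{ij}=\sum\frac{x_{k_lk_{l-1}}\cdots x_{k_1k_0}}{\prod_{0<e<l}(t_c-t_{\kappa(k_e)})}.
\end{equation}
The sum is over the paths $j=k_0<\dots<k_l=i$ with $k_{e+1}\leq h(k_e)$ whose inner vertices do not have colour $c$. Let $\cY\subseteq\cT\times\A_h$ be the subscheme defined by all the $F_{ij}$.

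\begin{lemma}\label{lem:chart}
An open subscheme of $\X$ is isomorphic over $\cT$ to the product of $\cY$ and an affine space.
\end{lemma}

\begin{proof}
Consider the chart of flags $v^{-1}B$ with $v$ lower unitriangular. There $\X$ is the scheme of triples $(t,X,v)$ with $Xv=vS_t$. Fix a colour $c$, let $I=\kappa^{-1}(c)$, and let $J$ be its complement. The columns of $Xv=vS_t$ indexed by $I$ say that
\[
v_{JI}=R_J(t_c)X_{JI}v_{II},\qquad
\bigl(X_{II}-t_c+X_{IJ}R_J(t_c)X_{JI}\bigr)v_{II}=0.
\]
Expanding $R_J(t_c)$ as a finite geometric series shows that the matrix in parentheses has entries $F_{ij}$. It also shows that the formula for $v_{JI}$ only produces entries below the diagonal of $v$. The unitriangular blocks $v_{II}$ are invertible and otherwise arbitrary, which gives the claim.
\end{proof}

\begin{example}
Let $h=(2,4,4,6,6,7,7)$ and $\kappa=(a,b,c,d,c,b,a)$. Put $p=x_{42}$, $p'=x_{43}x_{32}$, $q=x_{64}$ and $q'=x_{65}x_{54}$. Where $x_{21}x_{32}x_{65}x_{76}\neq0$, the three equations are, up to units,
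\[
p'q',\qquad \Bigl(p+\frac{p'}{t_b-t_c}\Bigr)\Bigl(q+\frac{q'}{t_b-t_c}\Bigr),\qquad
\Bigl(p+\frac{p'}{t_a-t_c}\Bigr)\Bigl(q+\frac{q'}{t_a-t_c}\Bigr).
\]
They generate $\langle pq,\,p'q',\,pq'+p'q\rangle$, modulo which $pq'$ is a nonzero nilpotent. The next definition generalizes this system by allowing many linear polynomials to act on one vector.
\end{example}

A \textbf{palette} is a finite set $D=D_1\sqcup\dots\sqcup D_k$ with $k\geq1$ and $|D_a|\geq3$ for all $a$. Let $P$ be the space of polynomials in $z$ of degree at most one.

\begin{definition}\label{def:model}
Fix a palette $D\subseteq C$, a vector space $V=\CC^d$, and integers $0\leq d_c<d$ for $c\in D$. Put $\cB=\cT\times\prod_{c\in D}\Gr(d_c,V)$, with points $(t,(V_c))$. The \textbf{model scheme} $\cM\subseteq\cB\times P^k\times V\times\A^D$, with fibre coordinates $(u_a)$, $\xi$, $(\psi_c)$, is defined by
\begin{equation}\label{eq:model}
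u_a(t_c)\,\xi\in V_c,\qquad \psi_c\,\xi\in V_c\qquad(a\in[k],\ c\in D_a).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:model}
Given $D$, $d$ and $(d_c)$, there are a colouring $\kappa$ whose colours include $D$ and an indecomposable $h$ with the following property. For each $b\in\cB$ there are an open subscheme $\Omega\subseteq\cY$ and a smooth $\cT$-morphism $\Omega\to\cM$ whose image contains $(b,0)$.
\end{proposition}

\begin{proof}
Divide $[n]$ into consecutive blocks
\[
p_1,I_1,J_1,m_1,L_1,M_1,\ \dots,\ p_k,I_k,J_k,m_k,L_k,M_k,\ p_{k+1},G,O.
\]
Here $p_a$ and $m_a$ are single vertices, $|J_a|=|L_a|=2$, $|M_a|=|D_a|$ and $|G|=d$. The block $I_a$ consists of one interval $I^c$ of two vertices of colour $c$ for each $c\in D_a$. The block $O$ consists of one interval $O^c$ of $d-d_c$ vertices of colour $c$ for each $c\in D$. Every other vertex receives a colour of its own. Let $h(j)$ be the largest vertex that lies with $j$ in one of the intervals
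\[
p_a\cup I_a\cup J_a,\quad J_a\cup m_a\cup L_a,\quad L_a\cup M_a\cup p_{a+1},\quad p_{k+1}\cup G,\quad G\cup O.
\]
Then $h$ is an indecomposable Hessenberg function.

If $i$ and $j$ lie in the same $I^c$ or the same $O^c$, then $F_{ij}=x_{ij}$. We work on the linear subspace $\A'\subseteq\A_h$ where these coordinates vanish. Put $\xi=X_{Gp_{k+1}}\in V$ and
\begin{align*}
v_a(z)&=X_{J_ap_a}+X_{J_aI_a}R_{I_a}X_{I_ap_a},\\
Q_a(z)&=X_{L_aJ_a}+X_{L_am_a}R_{m_a}X_{m_aJ_a},\\
w_a(z)&=\bigl(X_{p_{a+1}L_a}+X_{p_{a+1}M_a}R_{M_a}X_{M_aL_a}\bigr)R_{L_a}.
\end{align*}
A path cannot jump over any of the blocks $p_a$, $J_a$, $L_a$, $G$. Hence, for $c\in D_a$, the remaining equations of colour $c$ factor as
\begin{equation}\label{eq:factor}
(F_{ij})_{i\in O^c,\,j\in I^c}=A_c\,\xi\cdot\beta_c\cdot w_a(t_c)\,Q_a(t_c)\,B_c.
\end{equation}
Here, with $O'=O\setminus O^c$ and $I'=I_a\setminus I^c$, and with everything evaluated at $z=t_c$,
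\begin{gather*}
A_c=(X_{O^cG}+X_{O^cO'}R_{O'}X_{O'G})R_G,\qquad
B_c=R_{J_a}(X_{J_aI^c}+X_{J_aI'}R_{I'}X_{I'I^c}),\\
\beta_c=R_{p_{k+1}}\prod_{e>a}\bigl(w_eQ_eR_{J_e}v_eR_{p_e}\bigr).
\end{gather*}

Given $b=(t,(V_c))$, we choose a base point over $t$. Set
\begin{gather*}
X_{J_ap_a}=\begin{pmatrix}1\\0\end{pmatrix},\quad
X_{J_aI^c}=\begin{pmatrix}1&0\\0&1\end{pmatrix}\ (c\in D_a),\quad
X_{L_aJ_a}=\begin{pmatrix}1&0\\0&0\end{pmatrix},\\
X_{m_aJ_a}=(0,1),\quad X_{p_{a+1}L_a}=(1,1),\quad X_{p_{a+1}M_a}=(1,\dots,1).
\end{gather*}
Choose the first column $(\gamma_i)$ of $X_{M_aL_a}$ so that
\[
1+\sum_{i\in M_a}\frac{\gamma_i}{z-t_{\kappa(i)}}=\frac{\prod_{c\in D_a}(z-t_c)}{\prod_{i\in M_a}(z-t_{\kappa(i)})}.
\]
Set all other coordinates to zero, except that $X_{O^cG}$ is chosen to make $\ker A_c=V_c$. At this point $Q_a=\diag(1,0)$. Among the $t_c$ with $c\in D$, the first entry of $w_a$ vanishes exactly at those with $c\in D_a$, and the second entry vanishes at none. So near the base point $\beta_c$ and $B_c$ are invertible and $A_c$ is surjective.

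The residue of $Q_a$ at its only pole has rank at most one. Therefore
\[
u_a(z):=(z-t_{\kappa(m_a)})\det Q_a(z)
\]
lies in $P$. For $c\in D_a$ write $w=w_a(t_c)$, $Q=Q_a(t_c)$ and $wQ=(\psi_c,\psi_c')$. Then $Q_{11}\psi_c'-Q_{12}\psi_c=w_2\det Q$, and $Q_{11}$ and $w_2$ are units near the base point. So $\langle\psi_c,\psi_c'\rangle=\langle\psi_c,u_a(t_c)\rangle$. By \eqref{eq:factor}, the scheme $\cY$ is locally the inverse image of $\cM$ under
\begin{equation}\label{eq:map}
\bigl(t,(\ker A_c),(u_a),\xi,(\psi_c)\bigr)\colon\ \cT\times\A'\dashrightarrow\cB\times P^k\times V\times\A^D,
\end{equation}
and the base point maps to $(b,0)$.

It remains to show that \eqref{eq:map} is a submersion at the base point. Keep $t$ fixed. Each of the following variations affects only the component named.
\begin{itemize}
\item Varying $X_{Gp_{k+1}}$ changes $\xi$ arbitrarily, and varying $X_{O^cG}$ changes $A_c$ arbitrarily.
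\item Setting $(X_{L_aJ_a})_{22}=\alpha$ and $(X_{L_am_a})_2=\alpha'$ gives $u_a=\alpha(z-t_{\kappa(m_a)})+\alpha'$.
\item Varying $(\gamma_i)$ changes $(\psi_c)_{c\in D_a}$ arbitrarily, since the Cauchy matrix $\bigl(1/(t_c-t_{\kappa(i)})\bigr)$ is invertible.
\end{itemize}
This completes the proof.
\end{proof}

\section{Configurations of subspaces and nilpotent functions}\label{sec:config}

We now show that rank conditions on a configuration of subspaces can be recorded by a single function on a Hessenberg scheme. Both main theorems will follow from this.

Fix a palette $D=D_1\sqcup\dots\sqcup D_k$. Let $\ev_\tau\in P^*$ be evaluation at $\tau$, and let $\nu\in P^*$ be the coefficient of $z$. Put $T=(P^*)^{\otimes k}$. For $c\in D_a$, let $T_c\subset T$ be obtained by replacing the $a$-th factor with $\CC\ev_{t_c}$. We identify $T^*$ with the polynomials of degree at most one in each of $z_1,\dots,z_k$. Then $T_c^\perp$ consists of those divisible by $z_a-t_c$.

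A \textbf{configuration} is a nonzero vector space $K$ with subspaces $K_c$ for $c\in D$, at least one of which is zero. Put
\[
\Hom_t(K,T)=\{\iota\colon K\to T\mid \iota(K_c)\subseteq T_c\text{ for all }c\}.
\]
The configuration is \textbf{separated at $t$} if for each $c$ and each $x\notin K_c$ there is $\iota\in\Hom_t(K,T)$ with $\iota(x)\notin T_c$. On $\cT\times\prod_c\Gr(\dim K_c,K)$, the spaces $\Hom_t(K,T)$ are the fibrewise kernels of a map of vector bundles
\[
\partial\colon\Hom(K,T)\longrightarrow\bigoplus_{c\in D}\Hom(K_c,T/T_c).
\]
For an integer $q$, let $\cF_q$ be the locally closed subscheme, defined by minors, on which the kernel has dimension exactly $q$.

\begin{proposition}\label{prop:key}
Fix a configuration and an integer $q$. For each of the statements (a) and (b) below, there are a colouring $\kappa$ whose colours include $D$ and an indecomposable $h$ with the following property.

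Let $t\in\cT$ be a point at which the configuration is separated and $\dim\Hom_t(K,T)=q$. Then there are an open subscheme $\Omega\subseteq\cY$, a closed subscheme $E\subseteq\Omega$, a principal $\GL(K)$-bundle $E'\to E$, and a smooth equivariant $\cT$-morphism $E'\to\cF_q$ whose image contains $(t,(K_c))$, such that:
\begin{enumerate}[label=(\alph*)]
\item $E$ is nowhere dense and is defined by the annihilator of a function $\varepsilon$ on $\Omega$ with $\varepsilon^2=0$;
\item $E$ is the subscheme of $\Omega_{\red}$ defined by the ideal of denominators of a piecewise regular function $f$.
\end{enumerate}
The chosen statement remains true after base change along any morphism from a smooth variety to $\cT$, where in (b) we reduce after the base change.
\end{proposition}

The first step is to embed $K$ in a larger tensor product so that the quotient map has no deformations other than its multiples. Choose $m$ with $2^{m-1}\geq\max(q,\dim K)$. Enlarge $D$ to a palette $\widehat D$ by adding $1+m$ parts of size three, and put $K_c=0$ for the new colours. The corresponding tensor product is
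\[
\widehat T=T\otimes P^*\otimes(P^*)^{\otimes m},\qquad \dim\widehat T>2\dim K.
\]
From now on the set of colours contains $\widehat D$, and $t$ is as in the proposition.

\begin{lemma}\label{lem:rigid}
There is an injective linear map $\iota\colon K\to\widehat T$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\iota^{-1}(\widehat T_c)=K_c$ for all $c\in\widehat D$.
\item The maps $K\to T$ obtained by contracting $\iota$ with elements of $P^{\otimes(1+m)}$ span $\Hom_t(K,T)$.
\item Let $\pi\colon\widehat T\to V:=\widehat T/\iota(K)$ be the projection and $V_c=\pi(\widehat T_c)$. Every linear map $\phi\colon\widehat T\to V$ with $\phi(\widehat T_c)\subseteq V_c$ for all $c$ is a multiple of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The annihilator of the constant polynomial $1$ is a hyperplane in $(P^*)^{\otimes m}$. It meets the subspace of each of the last $3m$ colours in dimension $2^{m-1}-1$. So a general $q$-dimensional subspace of this hyperplane meets all these subspaces trivially. Let $\nu_1,\dots,\nu_q$ be a basis of it, let $\iota_1,\dots,\iota_q$ be a basis of $\Hom_t(K,T)$, and set
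\[
\iota(x)=\sum_j\iota_j(x)\otimes\nu\otimes\nu_j.
\]
Property (ii) is clear. Property (i) holds for the old colours by separatedness, and $\iota$ is injective because one of the old $K_c$ is zero. For the new colours, (i) follows from the choice of the $\nu_j$ and from $\nu\notin\CC\ev_{t_c}$.

For (iii), divide the variables into the three groups $\mathbf z$, $z'$, $\mathbf z''$ of sizes $k$, $1$, $m$. The subspace $V^*\subset\widehat T^*$ contains the space $N_1$ of polynomials not involving $z'$ and the space $N_2$ of polynomials not involving $\mathbf z''$. The transpose $\theta\colon V^*\to\widehat T^*$ of $\phi$ preserves divisibility by $z_a-t_c$ whenever $c$ is in the $a$-th part of $\widehat D$.

An endomorphism of $P$ that preserves three lines is scalar. Regard $\theta|_{N_1}$ as an element of $\End(P)^{\otimes(k+m)}\otimes P$ and apply this fact in each factor $\End(P)$. We find that $\theta|_{N_1}$ is multiplication by a polynomial $g_1(z')$. In the same way $\theta|_{N_2}$ is multiplication by a polynomial $g_2(\mathbf z'')$. Both equal $\theta(1)$, so they are constant. After subtracting a multiple of $\pi$ from $\phi$, we may assume that $\theta(N_1)=0$. For $F\in V^*$ and each of the three colours $c$ of $z'$, the polynomial $\theta(F)=\theta(F-F|_{z'=t_c})$ is then divisible by $z'-t_c$. It has degree at most one in $z'$, so it is zero.
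\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(a)]
Let $\cM\to\cB$ be the model scheme for $\widehat D$, $V$ and $d_c=\dim V_c$, and let $b=(t,(V_c))$. These dimensions do not depend on $t$, and $d_c\leq\frac12\dim\widehat T<\dim V$. The coordinate algebra $R$ of $\cM$ over $\cO_\cB$ is multigraded by the degrees in each $u_a$, in $\xi$, and in each $\psi_c$. Let $\delta$ be the multidegree that is one in each $u_a$ and in $\xi$, and zero in each $\psi_c$. Then
\[
R_\delta=\coker\Bigl(\bigoplus_c\widehat T_c\otimes V_c^\perp\longrightarrow\widehat T\otimes V^*\otimes\cO_\cB\Bigr).
\]
Thus, after any base change, a linear functional on $R_\delta$ is a map $\phi\colon\widehat T\to V$ with $\phi(\widehat T_c)\subseteq V_c$. By Lemma~\ref{lem:rigid}(iii) the fibre of $R_\delta$ at $b$ is one-dimensional. Replace $\cB$ by a small affine neighbourhood of $b$. Then $R_\delta$ is generated by one element $\varepsilon$, so $R_\delta\cong\cO_\cQ$ for a closed subscheme $\cQ\subseteq\cB$ containing $b$.

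We claim that $R_{\delta+e}$ vanishes near $b$ whenever $e$ is the multidegree of a variable. Otherwise there is a nonzero functional $\Lambda$ on its fibre at $b$. For linear forms $y$ of degree $e$ we have $\Lambda(y\,\cdot)=\lambda(y)\pi$, where $\lambda$ is a nonzero linear functional. If $e$ is the degree of $\psi_c$, the relation $\psi_c\xi\in V_c$ gives $\pi(\widehat T)\subseteq V_c$, which is false. In the other cases we can choose $y\neq0$ with $\lambda(y)=0$ and $y'$ with $\lambda(y')=1$. For every $g$ of degree $\delta-e$ we get
\[
\pi(yg)=\Lambda(y'yg)=\lambda(y)\pi(y'g)=0.
\]
If $y\in V^*$, this contradicts the surjectivity of $\pi$. If $y$ lies in a factor $P^*$, it gives $\dim\ker\pi\geq\frac12\dim\widehat T$, which is also false. This proves the claim.

After shrinking $\cB$, all the variables annihilate $\varepsilon$. Hence $\varepsilon^2=0$, and the annihilator of $\varepsilon$ defines $\cQ\times\{0\}\subset\cM$. This subscheme is nowhere dense, since $\cM$ contains the whole subbundle $\xi=0$. These statements persist under base change, because graded pieces commute with base change. Take $\kappa$, $h$ and $\Omega\to\cM$ from Proposition~\ref{prop:model}, pull back $\varepsilon$, and let $E$ be the inverse image of $\cQ\times\{0\}$.

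It remains to relate $\cQ$ to $\cF_q$. Let $\cG$ be the $\cT$-scheme of subspaces $K'\subseteq\widehat T$ and $K'_c\subseteq K'\cap\widehat T_c$, of dimensions $\dim K$ and $\dim K_c$, such that all the maps $\widehat T_c/K'_c\to\widehat T/K'$ are injective. By Lemma~\ref{lem:rigid}(i), $\iota$ gives a point of $\cG$. We use two principal bundles over $\cG$.

The bundle of isomorphisms $\widehat T/K'\cong V$ is the scheme of $(t,(V_c),\phi)$ such that $\phi$ is surjective and maps $\widehat T_c$ onto $V_c$. A morphism to $\cB$ factors through $\cQ$ exactly when the pullback of $R_\delta$ has a functional sending $\varepsilon$ to a unit. So, after shrinking $\cB$, the scheme $\cQ\times\mathbb G_m$ is open in this bundle. Rescaling $\phi$ does not change its image in $\cG$, and we obtain a smooth morphism $\cQ\to\cG$.

The bundle $\cH$ of isomorphisms $K\cong K'$ is open in the scheme of $(t,(K_c),\iota)$ with $\iota(K_c)\subseteq\widehat T_c$. The new colours impose no condition here. If we regard $\iota$ as a map $\iota^\flat\colon P^{\otimes(1+m)}\to\Hom(K,T)$, the equations read $\partial\circ\iota^\flat=0$. Consider the invariant open subscheme where $\iota^\flat$ has rank at least $q$ and the kernel of $\partial$ has dimension at most $q$. It contains our point by Lemma~\ref{lem:rigid}(ii). On it $\partial$ locally annihilates a subbundle of rank $q$, so it maps to $\cF_q$ as a scheme. It is therefore open in the vector bundle $\Hom(P^{\otimes(1+m)},\ker\partial)$ over $\cF_q$. After shrinking $\cB$ and $\Omega$ once more, $E'=E\times_\cG\cH$ has the required properties.
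\end{proof}

For the second statement we exhibit the scheme $\cM$ above as an intersection of three reduced schemes, and use one more linear polynomial to glue them.

\begin{proof}[Proof of Proposition~\ref{prop:key}(b)]
Keep $\cM$, $\cB$, $\cQ$ and $\varepsilon$ as above. Add to $\widehat D$ a part $\{e_1,e_2,e_3\}$, with polynomial variable $u_*$. Put $N=\bigoplus_{c\in\widehat D}V/V_c$ and $\widetilde V=V\oplus N^3$, with elements $(v,y^1,y^2,y^3)$. Define
\[
\widetilde V_c=\{v+y^1_c+y^2_c+y^3_c=0\text{ in }V/V_c\}\quad(c\in\widehat D),\qquad
\widetilde V_{e_i}=\{y^i=0\}.
\]
Let $\widetilde\cM$ be the model scheme with these dimensions, restricted to a small affine neighbourhood $\widetilde\cB$ of the point just described. Over $\widetilde\cB$ we have the subbundles
\[
V^{(0)}=\bigcap_j\widetilde V_{e_j},\qquad V^{(i)}=\bigcap_{j\neq i}\widetilde V_{e_j}\quad(i=1,2,3).
\]
Choose a trivialization $V^{(0)}\cong V$ that is the identity wherever the $\widetilde V_{e_j}$ have their initial values. Intersecting the $\widetilde V_c$ with $V^{(0)}$ then gives a smooth morphism $\widetilde\cB\to\cB$ whose image contains $b$. Let $\widetilde\cQ$ be the inverse image of $\cQ$. By Proposition~\ref{prop:model} and the previous proof, it suffices to find a piecewise regular function on $\widetilde\cM_{\red}$ whose ideal of denominators defines $\widetilde\cQ\times\{0\}$. The argument below applies unchanged after base change to a smooth variety over $\cT$.

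Let $A$ be the polynomial algebra over $\cO(\widetilde\cB)$ in $\xi\in\widetilde V$ and in the variables $u_a$ and $\psi_c$ belonging to $\widehat D$. For $0\leq i\leq3$, let $\mathfrak a_i\subset A$ be generated by the equations \eqref{eq:model} for $c\in\widehat D$ and the linear equations $\xi\in V^{(i)}$. Then $\mathfrak a_0=\mathfrak a_1+\mathfrak a_2+\mathfrak a_3$, and $\Spec A/\mathfrak a_0=\cM\times_\cB\widetilde\cB$. Lift $\varepsilon$ to $A$. It vanishes at every point of $\widetilde\cM$ with $\xi\in V^{(0)}$.

The ideals $\mathfrak a_1,\mathfrak a_2,\mathfrak a_3$ are radical. Indeed, for $i>0$ the map $V^{(i)}\to\bigoplus_{c\in\widehat D}\widetilde V/\widetilde V_c$ is surjective. So in suitable coordinates on $V^{(i)}$ the equations are $u_a(t_c)\eta_{c,j}=\psi_c\eta_{c,j}=0$, where the $\eta_{c,j}$ are distinct variables. Grade by monomials in the $\eta_{c,j}$. Each graded piece is a polynomial ring modulo a subbundle of linear forms, and this subbundle depends only on which variables occur in the monomial. Hence there is no nonzero homogeneous nilpotent.

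Put $\ell_i=u_*(t_{e_i})/\prod_{j\neq i}(t_{e_i}-t_{e_j})$. Then $\ell_1+\ell_2+\ell_3=0$, and any two of the $\ell_i$ are coordinates for $u_*$. The set $\widetilde\cM$ is covered by the five closed subsets
\[
\Omega_i=\{\ell_i=0,\ \xi\in V^{(i)}\}\quad(i=1,2,3),\qquad\{u_*=0\},\qquad\{\xi\in V^{(0)}\}.
\]
Define $f=\varepsilon\ell_2$ on $\Omega_1$ and $f=0$ on the other four. These prescriptions agree on overlaps. Since $\psi_{e_i}\varepsilon$ vanishes on $\Omega_i$, a check on each of the five subsets gives
\[
\ell_1f=0,\quad \ell_2f=-\varepsilon\ell_2\ell_3,\quad
\psi_{e_1}f=0,\quad \psi_{e_2}f=-\psi_{e_2}\varepsilon\ell_3,\quad \psi_{e_3}f=\psi_{e_3}\varepsilon\ell_2.
\]
So all the variables outside $A$ lie in the ideal of denominators.

We finish by showing that, for $g\in A$, the function $gf$ is regular if and only if $g\varepsilon\in\mathfrak a_0$. If $g\varepsilon=j_1+j_2+j_3$ with $j_i\in\mathfrak a_i$, then $gf=j_3\ell_2-j_2\ell_3$. Conversely, suppose that $gf$ is regular. Set the $\psi_{e_i}$ to zero and take the part of degree one in $u_*$. This gives $gf=\alpha\ell_2-\beta\ell_3$ with $\alpha,\beta\in A$. Restrict to $\Omega_2$, $\Omega_3$ and $\Omega_1$ in turn. As the ideals are radical, we get $\beta\in\mathfrak a_2$, $\alpha\in\mathfrak a_3$ and $g\varepsilon-\alpha-\beta\in\mathfrak a_1$. Hence $g\varepsilon\in\mathfrak a_0$.
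\end{proof}

\section{Singularities on semisimple Hessenberg varieties}\label{sec:fibres}

Our first application is to individual fibres. For partitions, $\mu'\supseteq\mu$ means containment of Young diagrams.

\begin{theorem}\label{thm:fibres}
Let $Z$ be a complex scheme of finite type that is defined over $\Qbar$, and let $o\in Z$ be a closed point. There is a partition $\mu$ such that, for every $\mu'\supseteq\mu$, there are indecomposable Hessenberg functions $h_1,h_2$ with the following properties. Let $S$ be any semisimple matrix whose eigenvalues have multiplicities $\mu'$.
\begin{enumerate}[label=(\alph*)]
\item On some open subscheme of $\cZ(S,h_1)$ there is a function of square zero whose annihilator defines a nowhere dense subscheme $E_1$, with a smooth morphism $E_1\to Z$ whose image contains $o$.
\item On some open subset of $\Hess(S,h_2)$ there is a piecewise regular function whose ideal of denominators defines a subscheme $E_2$, with a smooth morphism $E_2\to Z$ whose image contains $o$.
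\end{enumerate}
\end{theorem}

The condition $\mu'\supseteq\mu$ holds for almost all sheets. If $\mu$ fits in an $N\times N$ square, then a partition of $n$ not containing $\mu$ is determined by its first $N$ rows and first $N$ columns. There are at most $(n+1)^{2N}$ such partitions, a proportion that tends to zero.

Let $K_1,\dots,K_k$ be lines spanning $\CC^3$, and write $K_A=\sum_{a\in A}K_a$ for $A\subseteq[k]$. Their \textbf{matroid stratum} $\cR\subseteq(\mathbb P^2)^k$ is the determinantal subscheme on which every $K_A$ has the given dimension. We use Mn\"ev's theorem in the following form.

\begin{theorem}[{\cite[Th\'eor\`eme I.14]{Lafforgue}; see also \cite{Mnev,LV}}]\label{thm:mnev}
Let $Z$ be the complexification of a finite type affine scheme over $\ZZ$, and suppose that $Z$ is nonempty. Then some matroid stratum $\cR$ has a smooth surjective $\PGL_3$-invariant morphism to $Z$.
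\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
We may assume that $Z$ is affine. A model of $Z$ over a number field is also a scheme over $\QQ$, and its complexification as such contains $Z$ as an open and closed subscheme. So we may assume that Theorem~\ref{thm:mnev} applies. Choose a point $(K_a)\in\cR$ above $o$.

Take $K=\CC^3$ and a palette with $k$ parts of size three. Mark one colour $c_a$ in each part. Put $K_{c_a}=K_a$, and $K_c=0$ for unmarked $c$. For $A\subseteq[k]$, let $\mathbf e_A\in T$ be the pure tensor whose $a$-th factor is $\nu$ for $a\in A$ and $\ev_{t_{c_a}}$ otherwise. The $\mathbf e_A$ form a basis, and those with $a\notin A$ span $T_{c_a}$. In this basis $\partial$ is the direct sum over $A$ of the restriction maps $K^*\to\bigoplus_{a\in A}K_a^*$. Thus
\begin{equation}\label{eq:split}
\Hom_t(K,T)=\bigoplus_{A\subseteq[k]}(K/K_A)^*\otimes\mathbf e_A,
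\end{equation}
and its dimension $q$ is independent of $t$. The configuration is separated at every $t$: use the summand $A=\{a\}$ for $c_a$, and $A=\emptyset$ for the unmarked colours. A direct sum has locally free cokernel exactly when each summand does. Hence $\cT\times\cR$ is an open subscheme of $\cF_q$.

Apply either part of Proposition~\ref{prop:key}, and shrink $\Omega$ so that $E'$ maps to $\cT\times\cR$. On the fibre over $t$ we get a smooth invariant morphism $E'_t\to\cR\to Z$. It descends to a smooth morphism $E_t\to Z$ whose image contains $o$. By Lemma~\ref{lem:chart}, this proves (a) or (b) for the multiplicities of the colouring $\kappa\colon[n]\to C$ given by the proposition.

To pass to larger multiplicities, extend $\kappa$ to $[n']$ in any way with $\kappa(n+1)=\kappa(n)$. Keep $h(j)$ for $j<n$, and put $h(j)=j+1$ for $n\leq j<n'$. Then $F_{n+1,n}=x_{n+1,n}$, and this variable divides every $F_{ij}$ with $j\leq n<i$. So the new fibre $\cY_t$ is the product of the old one and a scheme defined by squarefree monomials. The second factor is reduced, so it has a nonempty smooth open subset, and both statements persist. Finally, choose $\mu$ to contain the multiplicities of both colourings after their extension to $[n+1]$.
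\end{proof}

The irreducible components of a Hessenberg variety are rational, because it has an affine paving \cite{Ty}. The embedded components behave very differently.

\begin{corollary}\label{cor:embedded}
Let $Z$ be a normal irreducible variety defined over $\Qbar$, and let $o\in Z$. Some semisimple Hessenberg scheme with indecomposable $h$ has an embedded component with an open subset that maps smoothly onto a neighbourhood of $o$. In particular, embedded components need be neither unirational nor Cohen--Macaulay.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:fibres}(a) the scheme $E_1$ is normal, so its irreducible components are open in it. The sheaf $\cO_{E_1}$ is isomorphic to an ideal of the structure sheaf, so their generic points are associated points of $\cZ(S,h_1)$. They are embedded points because $E_1$ is nowhere dense.
\end{proof}

\section{Families of semisimple Hessenberg varieties}\label{sec:families}

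We now let the eigenvalues move. For $r\geq4$, let $M_{0,r}$ be the space of tuples $(\lambda_4,\dots,\lambda_r)$ of distinct numbers different from $0$ and $1$. Suppose that the set of colours contains $[r]$. The \textbf{cross-ratio map} $\cT\to M_{0,r}$ sends $t$ to the images of $t_4,\dots,t_r$ under the M\"obius transformation taking $t_1,t_2,t_3$ to $\infty,0,1$. We write $\widetilde W$ for the inverse image of $W\subseteq M_{0,r}$. It is open in the product of $W$, $\PGL_2$ and an affine space, so it is irreducible if $W$ is.

\begin{theorem}\label{thm:families}
Let $W\subsetneq M_{0,r}$ be an irreducible closed subvariety. The following are equivalent.
\begin{enumerate}
\item $W$ is defined over $\Qbar$.
\item For some colouring $\kappa$ and indecomposable $h$, the variety $\widetilde W$ is the image of an embedded component of $\X_{\kappa,h}$.
\item For some $\kappa$ and indecomposable $h$, the variety $\widetilde W$ is an irreducible component of the closure of a level set of the Hilbert polynomial of $\cZ(S_t,h)$.
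\item For some $\kappa$ and indecomposable $h$, the variety $\widetilde W$ is an irreducible component of the closure of a level set of the Hilbert polynomial of $\Hess(S_t,h)$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a relative form of the orbit argument that underlies the affine pavings in \cite{Ty,Precup}.

\begin{lemma}\label{lem:sections}
Let $\Gamma\to\cT$ be a morphism from a smooth connected curve, and let $\X_\Gamma$ be the pullback of $\X$. Every irreducible component of $\X_\Gamma$ dominates $\Gamma$. Hence $(\X_\Gamma)_{\red}$ is flat over $\Gamma$.
\end{lemma}

\begin{proof}
It suffices to find a section of $\X\to\cT$ through each closed point $(gB,t)$. Let $L$ be the common centralizer of the $S_{t'}$. Choose a parabolic subgroup $LU$ with unipotent radical $U$, and let $\mathfrak u$ be the Lie algebra of $U$. Write $gB=luwB$ with $l\in L$, $u\in U$ and $w$ a permutation matrix. Then $Y=u^{-1}S_tu-S_t$ lies in $\mathfrak u\cap wH(h)w^{-1}$. The map $(u',t')\mapsto(u'^{-1}S_{t'}u'-S_{t'},t')$ is an isomorphism $U\times\cT\to\mathfrak u\times\cT$, because $\operatorname{ad}S_{t'}$ is invertible on $\mathfrak u$. If $u(t')$ corresponds to the fixed element $Y$, then $t'\mapsto l\,u(t')wB$ is the desired section.
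\end{proof}

\begin{lemma}\label{lem:staudt}
Let $W'\subseteq M_{0,r}$ be a closed subset defined over $\QQ$, and let $t_1,\dots,t_r$ have cross-ratios in $W'$. There are a palette $D\supseteq[r]$, a configuration $(K_c)$ and an integer $q$ such that the following holds for every $t\in\cT$ extending $(t_1,\dots,t_r)$. The configuration is separated at $t$, the point $(t,(K_c))$ lies in $\cF_q$, and a neighbourhood of it in $\cF_q$ maps into the set $\widetilde{W'}$.
\end{lemma}

\begin{proof}
We begin with von Staudt's construction. Write equations for $W'$ as equalities between polynomials with nonnegative integer coefficients. Let $\Lambda\subset\CC$ be a finite set containing $0$, $1$, the cross-ratios $\lambda_i$, and all the sums and products that occur when these polynomials are evaluated step by step at $(\lambda_i)$. Let $\Pi\subset\mathbb P^2$ consist of $[0:1:0]$ and all the points $[\alpha:\beta:1]$ and $[1:\alpha:0]$ with $\alpha,\beta\in\Lambda$. It contains the collinear points
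\[
b_1=[1:0:0],\quad b_2=[0:0:1],\quad b_3=[1:0:1],\quad b_i=[\lambda_i:0:1]\quad(4\leq i\leq r).
\]
Consider any point configuration with the same matroid as $\Pi$. Normalize it so that the three coordinate points and $[1:1:1]$ are unchanged. The horizontal, vertical and diagonal collinearities show that $[\alpha:\beta:1]$ is replaced by $[\alpha':\beta':1]$ for some map $\alpha\mapsto\alpha'$ fixing $0$ and $1$. Collinearity with $[0:0:1]$ and $[1:\alpha:1]$ shows that $[1:\alpha:0]$ is replaced by $[1:\alpha':0]$. If $\gamma=\alpha\beta+\delta$ in $\Lambda$, then $[0:\delta:1]$, $[\beta:\gamma:1]$ and $[1:\alpha:0]$ are dependent, so $\gamma'=\alpha'\beta'+\delta'$. Therefore the cross-ratios of $b_1,\dots,b_r$ lie in $W'$ in every such configuration.

Choose vectors in $\CC^3$ representing the points of $\Pi$, denoted by the same letters. Let $K=\CC^3\oplus N$, where $N$ has basis $x_1,\dots,x_r$, and put $b'_c=b_c+x_c$. The palette has the part $[r]$, with $K_c=\CC x_c$. It also has one part of size three for each vector $a$ in $\Pi\cup\{b'_1,\dots,b'_r\}$, in which a marked colour carries the line $K_a=\CC a$ and the other two carry zero. As in \eqref{eq:split}, the map $\partial$ splits as a direct sum over the sets $A$ of these vectors. The kernel of the summand for $A$ is
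\[
H_A=\{\iota\colon K/K_A\to P^*\mid\iota(\bar x_c)\in\CC\ev_{t_c}\text{ for }c\in[r]\}.
\]
Equivalently, $H_A$ is the annihilator of the $r$ tensors
\begin{equation}\label{eq:tensors}
\bar x_c\otimes(z-t_c)\in(K/K_A)\otimes P.
\end{equation}
Put $q=\sum_A\dim H_A$. It depends only on $t_1,\dots,t_r$.

If $K_A\cap N=0$, the $\bar x_c$ are independent, so the common kernel in $K$ of the maps in $H_A$ is $K_A$. This applies when $|A|\leq1$ and gives separatedness for the colours outside $[r]$. For $c\in[r]$ and $x\notin\CC x_c$, some element of $H_\emptyset$ sends $x$ outside $\CC\ev_{t_c}$. So the configuration is separated.

Near our point of $\cF_q$, each $H_A$ is a vector bundle. Consider a nearby closed point, and keep the same notation for its data. We draw three conclusions.

First let $A\subseteq\Pi$. The common kernel of $H_A$ contains $K_A$, and its dimension cannot increase near the initial point. The dimension of $K_A$ cannot decrease. The two agree initially, so $\dim K_A$ is constant. Thus $\Pi$ still spans a three-dimensional space $K_\Pi$ and has the same matroid. In particular the cross-ratios of $b_1,\dots,b_r$ lie in $W'$.

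Next let $A=\{b_c,b'_c\}$. The space $K_A$ remains two-dimensional, and the $\bar x_e$ with $e\neq c$ remain independent. Initially $\bar x_c=0$, so the tensors \eqref{eq:tensors} still have rank $r-1$. Write $\bar x_c\otimes(z-t_c)=\sum_{e\neq c}\gamma_e\bar x_e\otimes(z-t_e)$ and set $z=t_c$. This gives $\gamma_e=0$ for all $e$, so $x_c$ remains in the span of $b_c$ and $b'_c$.

Finally let $A=\{b'_1,\dots,b'_r\}$. Then $K/K_A\cong K_\Pi$, and by the previous step $\bar x_c$ is a nonzero multiple of $b_c$. The tensors $b_c\otimes(z-t_c)$ lie in the four-dimensional space $\langle b_1,b_2\rangle\otimes P$. Initially $(b_c)$ and $(t_c)$ are projectively equivalent, so these tensors have rank three. Their rank therefore remains three, and a nonzero bilinear form vanishes on all the pairs $(b_c,z-t_c)$. A form of rank one vanishes on at most two of them, since the $b_c$ are distinct and so are the $t_c$. So the form is nondegenerate, and $(b_c)$ and $(t_c)$ remain projectively equivalent. Hence the cross-ratios of $t$ lie in $W'$.
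\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Since $\X$ is defined over $\QQ$, its embedded components and their images are defined over $\Qbar$. The level sets in (3) and (4) are constructible and defined over $\QQ$. This follows by Noetherian induction from generic flatness, together with the fact that a reduced family in characteristic zero has reduced general fibres. So each of (2), (3) and (4) implies (1).

Assume (1), and let $W'$ be the union of the Galois conjugates of $W$. Then $\widetilde W$ is an irreducible component of $\widetilde{W'}$. Choose $(t_1,\dots,t_r)$ generic over $\Qbar$ among the tuples with cross-ratios in $W$. Apply Lemma~\ref{lem:staudt} and then Proposition~\ref{prop:key}, using part (a) for (2) and (3), and part (b) for (4). Choose the remaining coordinates of $t$ algebraically independent over $\Qbar(t_1,\dots,t_r)$. Then every closed subset of $\cT$ that is defined over $\Qbar$ and contains $t$ also contains $\widetilde W$. By Lemma~\ref{lem:chart} we may take $\Omega$ to be open in $\X$. After shrinking $\Omega$, the image of $E$ in $\cT$ contains $t$ and lies in $\widetilde{W'}$.

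For (2), take an irreducible component of $E$ that meets the fibre over $t$. As in Corollary~\ref{cor:embedded}, its closure is an embedded component of $\X$. The image of this component is closed, irreducible and defined over $\Qbar$. It contains $t$ and lies in $\widetilde{W'}$, so it equals $\widetilde W$.

For (3) and (4), let $\Sigma$ be the level set containing $t$. Then $\overline\Sigma\supseteq\widetilde W$. Suppose that an irreducible component of $\overline\Sigma$ strictly contains $\widetilde W$. That component is not contained in $\widetilde{W'}$. So there is a morphism from a smooth connected curve $\Gamma$ to $\cT$ that sends a point $0$ to $t$ and all other points to $\Sigma\setminus\widetilde{W'}$. Let $\tau$ be a local parameter at $0$. The pullback $E_\Gamma$ is nonempty and is supported in the fibre over $0$. Fix a point $x\in E_\Gamma$.

In case (3), the Hilbert polynomial is constant on $\Gamma$, so $\X_\Gamma$ is flat \cite[Theorem III.9.9]{Hartshorne}. But the germ of $\varepsilon$ at $x$ is nonzero and is annihilated by a power of $\tau$. This is a contradiction.

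In case (4), we first show that the fibre of $(\X_\Gamma)_{\red}$ over $0$ is not reduced. The function $f$ is not regular at $x$, and there is a least $j\geq1$ such that $\tau^jf$ is regular at $x$. This function vanishes at all points of the fibre. If the fibre were reduced, we would have $\tau^jf=\tau g$ with $g$ regular at $x$. By Lemma~\ref{lem:sections} no irreducible component lies in the fibre, so $\tau^{j-1}f=g$ near $x$. This contradicts the choice of $j$.

Now $(\X_\Gamma)_{\red}$ is flat by Lemma~\ref{lem:sections}, and its general fibre is reduced. So its fibre over $0$ has the Hilbert polynomial that defines $\Sigma$. This fibre is not reduced, so its reduction $\Hess(S_t,h)$ has a different Hilbert polynomial. This contradicts $t\in\Sigma$ and completes the proof.
\end{proof}

We close with the case closest to \cite[Theorem 4.1]{ADGH}, that of a one-parameter family with its reduced structure.

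\begin{corollary}\label{cor:curve}
Let $t_1,\dots,t_4$ be distinct complex numbers with algebraic cross-ratio. There are a colouring $\kappa$ and an indecomposable $h$ with the following property. Extend $(t_1,\dots,t_4)$ to any $t\in\cT$, and let $\Gamma\subset\cT$ be the curve through $t$ on which only the fourth coordinate varies. Then $(\X_\Gamma)_{\red}\to\Gamma$ is flat, but its fibre over $t$ is not reduced.
\end{corollary}

\begin{proof}
Let $W'\subset M_{0,4}$ be the finite set of conjugates of the cross-ratio. Apply Lemma~\ref{lem:staudt} and Proposition~\ref{prop:key}(b). Since $t$ is isolated in $\Gamma\cap\widetilde{W'}$, the argument for case (4) above shows that the fibre is not reduced. Flatness is Lemma~\ref{lem:sections}.
\end{proof}

\end{document}
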